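\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\widetilde{\mathcal{M}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sl}{\operatorname{SL}_2(\ZZ)}

\title{Hecke operators and multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

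\begin{document}

\begin{abstract}
For every weight and every prime $p$, we determine the linear combinations of multiple Eisenstein series whose image under the Hecke operator $T_p$ is again such a combination. In even weight these are the quasimodular forms, and in odd weight they are the combinations of odd Eisenstein series and their derivatives. We also show that a real linear combination of multiple Eisenstein series is quasimodular exactly when certain Fourier coefficients are real. Both results rest on a formula describing how a multiple Eisenstein series changes when the order on the underlying lattice is rotated.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A function of lattices $\Lambda\subset\CC$ can be summed over the sublattices of a fixed prime index. This gives the Hecke operators on modular forms. Multiple Eisenstein series depend on a lattice together with an order on it, and we study how much of the Hecke action is left for them.

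\medskip
\paragraph{\textbf{Multiple Eisenstein series.}}
Let $\im\tau>0$ and $q=e^{2\pi i\tau}$. Order the points $m\tau+n$ of $\ZZ\tau+\ZZ$ lexicographically by $(m,n)$. For $k_1,\ldots,k_r\geq2$, the \emph{multiple Eisenstein series} of \emph{weight} $k_1+\dots+k_r$ and \emph{depth} $r$ is
\[
G_{k_1,\ldots,k_r}(\tau)=\sum_{\lambda_1\succ\dots\succ\lambda_r\succ0}\frac{1}{\lambda_1^{k_1}\cdots\lambda_r^{k_r}},\qquad \lambda_j=m_j\tau+n_j,
\]
where one sums over the $n_j$ first. These series are due to Gangl, Kaneko, and Zagier in depth $2$ (\cite{gkz}). In general depth they were studied by Bachmann and Tasaka (\cite{ba}, \cite{bt}). We write $\E_k\subset\CC[[q]]$ for the $\CC$-span of those of weight $k$, with $\E_0=\CC$. The space $\E=\sum_k\E_k$ is an algebra by the stuffle product. Hence $\E_k$ contains the spaces $\M_k\subset\QM_k$ of modular and quasimodular forms of weight $k$ for $\Sl$.

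A large part of the structure of quasimodular forms extends to $\E$. Bachmann and van Ittersum constructed an $\mathfrak{sl}_2$-action on formal multiple Eisenstein series (\cite{bi}). Bachmann, Kanno, and Maesaka proved that $D=q\frac{d}{dq}$ maps $\E_k$ to $\E_{k+2}$ (\cite[Theorem D]{bkm}).

\medskip
\paragraph{\textbf{Hecke operators.}}
For a prime $p$, the \emph{Hecke operator} of weight $k$ is
\[
(T_pf)(\tau)=p^{k-1}f(p\tau)+\frac1p\sum_{b=0}^{p-1}f\Big(\frac{\tau+b}{p}\Big).
\]
Every $G_k$ is an eigenfunction of $T_p$, also for odd $k$, and Tasaka expressed the cuspidal eigenforms by double Eisenstein series (\cite{ta}). This raises the problem of whether the Hecke action extends to $\E_k$, and if it does not, of finding the part of $\E_k$ to which it extends. We are not aware of an earlier solution. The answer involves the following spaces.

\begin{defi*}
For even $k$ put $\W_k=\QM_k$. For odd $k$ let $\W_k$ be the span of the series $D^jG_{k-2j}$ with $j\geq0$ and $k-2j\geq3$.
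\end{defi*}

\begin{thm*}[Theorem \ref{main}]
Let $p$ be a prime and $f\in\E_k$. Then $T_pf\in\E$ if and only if $f\in\W_k$.
\end{thm*}

\noindent
So $\W_k$ is the largest $T_p$-stable subspace of $\E_k$, for each single prime $p$. It is a proper subspace for all $k\geq5$. As an application, every element of $\E_k$ with multiplicative Fourier coefficients is a Hecke eigenform in $\W_k$ (Corollary \ref{mult}).

\medskip
\paragraph{\textbf{Modularity.}}
We also characterize the modular and quasimodular forms in $\E$. Let $\delta$ be the operator which sends $G_{2,k_2,\ldots,k_r}$ to $G_{k_2,\ldots,k_r}$ and annihilates the series with $k_1\geq3$. Up to normalization, this is the lowering operator known from \cite{bi}. We will see that it is well defined on $\E$.

\begin{thm*}[Corollary \ref{real}]
Let $f$ be an $\RR$-linear combination of multiple Eisenstein series of weight $k$. Then $f$ is quasimodular if and only if the Fourier coefficients of $f,\delta f,\delta^2f,\ldots$ all lie in $i^k\RR$. It is modular if and only if $\delta f=0$ and its Fourier coefficients lie in $i^k\RR$.
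\end{thm*}

\noindent
In depth $2$, the separation of the Fourier expansion into real and imaginary parts already appears in \cite{gkz}.

Our approach is to let the half-plane which defines the order rotate around the origin. For odd Eisenstein series, the difference between two half-planes is the period function studied by Lewis--Zagier and Bettin--Conrey (\cite{lz}, \cite{bc}). We show that in every depth one obtains a function of bounded variation of the angle. Its derivative consists of a density, which is given by $\delta f$, and of a jump at each primitive lattice vector $v$. These jumps have an expansion in powers of $1/v$. Exactly one of the $p+1$ sublattices of index $p$ contains $v$, and any one of them can occur while the direction of $v$ hardly changes. This leads to strong restrictions on the jumps of $f$ when $T_pf\in\E$.

\medskip
\paragraph{\textbf{Structure of the paper.}}
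Section \ref{lattices} describes multiple Eisenstein series as functions of ordered lattices. The variation formula is proved in Section \ref{rotation} and applied to modularity in Section \ref{modularity}. Section \ref{hecke} contains the proof of the main theorem. In Section \ref{further} we treat multiplicative coefficients and the substitution $q\mapsto q^N$.

\section{Multiple Eisenstein series of ordered lattices}\label{lattices}

\noindent
Let $\h=\CC\langle y_2,y_3,\ldots\rangle$. It is graded by $\wt(y_a)=a$, with homogeneous components $\h_k$. The reverse of a word $u$ is denoted by $\bar u$. Define the linear map $\delta:\h_k\to\h_{k-2}$ by
\[
\delta(1)=0,\qquad\delta(y_2w)=w,\qquad\delta(y_aw)=0\quad(a\geq3).
\]
For $u=y_{k_1}\cdots y_{k_r}$ put $G_u=G_{k_1,\ldots,k_r}$ and
\[
\zeta(u)=\sum_{n_1>\dots>n_r>0}\ \prod_{j=1}^r n_j^{-k_j},\qquad
\Psi_u(z)=\sum_{\substack{n_1>\dots>n_r\\ n_j\in\ZZ}}\ \prod_{j=1}^r(z+n_j)^{-k_j}.
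\]
The empty word has the value $1$. All notation for words is extended linearly to $\h$. Sorting the lattice points by rows, we get for each word $w$
\begin{equation}\label{rows}
G_w(\tau)=\sum_{w=u_1\cdots u_ju_0}\zeta(u_0)\sum_{m_1>\dots>m_j>0}\Psi_{u_1}(m_1\tau)\cdots\Psi_{u_j}(m_j\tau),
\end{equation}
where $j\geq0$ and the words $u_1,\ldots,u_j$ are non-empty.

\begin{defi}
Let $G_w^\vee$ be the series obtained by reversing the order inside each row. In other words, in \eqref{rows} we replace $\Psi_u$ by $\Psi_{\bar u}$ and $\zeta(u_0)$ by $(-1)^{\wt(u_0)}\zeta(u_0)$.
\end{defi}

\noindent
Since $\overline{\Psi_u(-\bar z)}=(-1)^{\wt(u)}\Psi_{\bar u}(z)$, each word $w$ satisfies
\begin{equation}\label{conj}
G_w^\vee(\tau)=(-1)^{\wt(w)}\,\overline{G_w(-\bar\tau)}.
\end{equation}

\begin{lem}\label{lower}
For $w\in\h_k$ we have $G_w^\vee-G_w\in\sum_{l<k}\E_l$.
\end{lem}

\begin{proof}
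We follow the usual computation of the Fourier expansion (\cite{bt}, \cite{bo}). Let $u=y_{k_1}\cdots y_{k_r}$ with $r\geq2$. The function $\Psi_u$ is meromorphic and $1$-periodic, and it tends to $0$ as $|\im z|\to\infty$. Its poles lie in $\ZZ$ and have order at most $\max_jk_j$. So it is a polynomial in $\cot\pi z$ of degree at most $\max_jk_j$ which vanishes at $\pm i$. Thus it is a linear combination of the $\Psi_{y_a}$ with $2\leq a<\wt(u)$. Now put
\[
g_{y_{k_1}\cdots y_{k_r}}(\tau)=\sum_{m_1>\dots>m_r>0}\Psi_{y_{k_1}}(m_1\tau)\cdots\Psi_{y_{k_r}}(m_r\tau).
\]
By \eqref{rows}, both $G_w-g_w$ and $G_w^\vee-g_w$ are linear combinations of series $g_u$ with $\wt(u)<k$. By induction on the weight, $g_u\in\sum_{l\leq\wt(u)}\E_l$.
\end{proof}

\noindent
Let $\Lambda\subset\CC$ be a lattice and $v\in\Lambda$ a primitive vector. Then $\Lambda=v(\ZZ\tau+\ZZ)$ for some $\tau$ in the upper half-plane, which is unique modulo $\ZZ$. For $w\in\h_k$ we set
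\[
G_w(\Lambda,v)=v^{-k}G_w(\tau),\qquad G_w^\vee(\Lambda,v)=v^{-k}G_w^\vee(\tau).
\]
For $\theta\in\RR$ define two translation invariant total orders on $\CC$ by
\[
\lambda\succ_\theta0\iff\arg\lambda\in[\theta,\theta+\pi),\qquad
\lambda\succ_\theta^\vee0\iff\arg\lambda\in(\theta,\theta+\pi].
\]
For $\theta=\arg v$, these are the orders underlying $G_w(\Lambda,v)$ and $G_w^\vee(\Lambda,v)$.

\section{Rotating the order}\label{rotation}

\noindent
In this section we fix a lattice $\Lambda$ of covolume $A$. The letter $v$ always denotes a primitive vector of $\Lambda$. Our aim is the following formula.

\begin{thm}\label{variation}
For each $w\in\h$ there is a unique bounded, left-continuous, $2\pi$-periodic function $\theta\mapsto G_w(\Lambda;\theta)$ with $G_w(\Lambda;\arg v)=G_w(\Lambda,v)$ for all $v$. For $\theta_1<\theta_2\leq\theta_1+2\pi$ it satisfies
\begin{multline}\label{var}
G_w(\Lambda;\theta_2)-G_w(\Lambda;\theta_1)\\
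=\sum_{\theta_1\leq\arg v<\theta_2}\big(G_w^\vee(\Lambda,v)-G_w(\Lambda,v)\big)-\frac{\pi i}{A}\int_{\theta_1}^{\theta_2}e^{-2i\theta}G_{\delta w}(\Lambda;\theta)\,d\theta,
\end{multline}
and the sum converges absolutely.
\end{thm}

\noindent
For words without the letter $y_2$ this follows from the absolute convergence of the lattice sum. In general we need a cutoff. Fix a smooth, compactly supported, radial function $\chi:\CC\to[0,1]$ which equals $1$ near $0$. For $1\leq R\leq\infty$ put $X_a^R(z)=z^{-a}\chi(z/R)$. Its partial derivatives of order $j$ are $O(|z|^{-a-j})$, uniformly in $R$.

Given $v$, the $m$-th \emph{row} is the set $\{\lambda\in\Lambda\mid\im(\lambda\bar v)=mA\}$. It is a coset $\lambda^{(m)}+\ZZ v$, and for $m\geq1$ its distance from $\RR v$ is $h_m=mA/|v|$. For $u=y_{k_1}\cdots y_{k_r}$ and $m\geq1$ put
\[
P_u^R(m)=\sum_{n_1>\dots>n_r}\prod_{j=1}^rX_{k_j}^R(\lambda^{(m)}+n_jv),\qquad
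Z_u^R=\sum_{n_1>\dots>n_r>0}\prod_{j=1}^rX_{k_j}^R(n_jv),
\]
and let
\begin{equation}\label{cutrows}
S_w^R(v)=\sum_{w=u_1\cdots u_ju_0}Z_{u_0}^R\sum_{m_1>\dots>m_j>0}P_{u_1}^R(m_1)\cdots P_{u_j}^R(m_j).
\end{equation}
Define $S_w^{R,\vee}(v)$ in the same way, with $P_{\bar u}^R$ and $(-1)^{\wt(u_0)}Z_{u_0}^R$ in place of $P_u^R$ and $Z_{u_0}^R$. For $R=\infty$ we recover $G_w(\Lambda,v)$ and $G_w^\vee(\Lambda,v)$.

Below, implied constants may depend on $\Lambda$, $\chi$, and the words, but not on $v$, $m$, or $R$. Note that $|v|$ is bounded away from $0$. We write $L=\log(2+|v|)$ and $\|P\|=\sum_{m\geq1}|P(m)|$.

Call $\lambda$ \emph{short} if $|\lambda|<|v|/2$. A row contains at most one short point. Let $\sigma(m)=|\lambda|^{-2}$ if the $m$-th row has a short point $\lambda$, and $\sigma(m)=0$ otherwise. Let $\beta_a(m)$ be the sum of $|\lambda|^{-a}$ over the other points of this row. Put $H_m=\max(|v|,h_m)$. Comparison with integrals gives, for $a\geq2$ and $s>1$,
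\begin{equation}\label{basic}
\|\sigma\|=O(L),\qquad\beta_a(m)=O\big(|v|^{-1}H_m^{1-a}\big),\qquad\sum_{m\geq1}H_m^{-s}=O\big(|v|^{2-s}\big).
\end{equation}

For the word $y_2$ we also need cancellation. For $s>0$ let
\[
\mu(s)=\int_\RR\frac{\chi(x+is)}{(x+is)^2}\,dx=\int_\RR\frac{\chi(x+is)-1}{(x+is)^2}\,dx.
\]
This extends to a continuous, compactly supported function on $[0,\infty)$. The Euler--Maclaurin formula with step $|v|$ and a remainder of second order shows that, for $R<\infty$ and $\theta=\arg v$,
\begin{equation}\label{em}
P_{y_2}^R(m)=B^R(m)+O\big(|v|h_m^{-3}\big),\qquad B^R(m)=\frac{e^{-2i\theta}}{|v|R}\,\mu\Big(\frac{h_m}{R}\Big).
\end{equation}
Only $O(|v|R)$ of the numbers $B^R(m)$ are non-zero, so $\|B^R\|=O(1)$.

\begin{prop}\label{jumps}
For a word $w$ of depth $r$ and $1\leq R<\infty$, we have
\[
S_w^{R,\vee}(v)-S_w^R(v)=O\big(|v|^{-3}L^r\big).
\]
\end{prop}

\begin{proof}
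We claim that each non-empty word $u$ satisfies
\begin{equation}\label{norms}
\|P_u^R\|=O(L),\qquad\|P_u^R-P_{\bar u}^R\|=O\big(|v|^{-3}L\big).
\end{equation}

In depth $1$ the second estimate is trivial. The first one is clear for $u=y_a$ with $a\geq3$. For $u=y_2$ it follows from \eqref{basic} on the $O(|v|^2)$ rows with $h_m\leq|v|$, and from \eqref{em} on the other rows.

Let $u$ have depth $d\geq2$. Each term of $P_u^R(m)$ involves at most one short point. So $|P_u^R|$ is bounded by a constant multiple of $\sigma\beta_2^{d-1}+\beta_2^d$, and \eqref{basic} gives
\begin{equation}\label{majorant}
\big\|\sigma\beta_2^{d-1}+\beta_2^d\big\|=O\big(|v|^{2-2d}L\big).
\end{equation}
This proves the first estimate, and also the second one if $d\geq3$.

It remains to prove the second estimate for $u=y_ay_b$ with $a\neq b$, so that $a+b\geq5$. The terms without a short point contribute at most $2\|\beta_a\beta_b\|=O(|v|^{2-a-b})$. Consider the terms with a short point $\lambda$ in the $m$-th row. Those in which the other point has exponent at least $3$ contribute $O(\sigma(m)|v|^{-3})$. In the remaining terms the other point has exponent $2$ and $\lambda$ has an exponent $c\geq3$. Since $X_2^R$ is even, their contribution to $P_u^R(m)-P_{\bar u}^R(m)$ is
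\[
\pm X_c^R(\lambda)\sum_{n\geq1}\big(X_2^R(nv+\lambda)-X_2^R(nv-\lambda)\big)=O\big(|\lambda|^{-c}\cdot|\lambda|\,|v|^{-3}\big)=O\big(\sigma(m)|v|^{-3}\big).
\]
Summing over $m$ finishes the proof of \eqref{norms}.

Finally, $Z_u^R=O(|v|^{-\wt(u)})$, and a word of odd weight has weight at least $3$. Hence $Z_u^R-(-1)^{\wt(u)}Z_u^R=O(|v|^{-3})$. The proposition follows by exchanging the factors in \eqref{cutrows} one at a time.
\end{proof}

\begin{prop}\label{limit}
Put $t(\theta)=-\frac{\pi}{2A}e^{-2i\theta}$. For fixed $v$ and $\theta=\arg v$, we have
\[
\lim_{R\to\infty}S_w^R(v)=G_{\exp(t(\theta)\delta)w}(\Lambda,v),\qquad
\lim_{R\to\infty}S_w^{R,\vee}(v)=G^\vee_{\exp(t(\theta)\delta)w}(\Lambda,v).
\]
\end{prop}

\begin{proof}
Clearly $Z_u^R\to Z_u^\infty$. By dominated convergence, using \eqref{majorant} and \eqref{em},
\[
\|P_u^R-P_u^\infty\|\to0\quad(u\neq y_2),\qquad\|P_{y_2}^R-B^R-P_{y_2}^\infty\|\to0.
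\]
So in \eqref{cutrows} we may replace $P_u^R$ by $P_u^\infty$ for $u\neq y_2$, and $P_{y_2}^R$ by $P_{y_2}^\infty+B^R$. We then multiply out.

The norms $\|B^R\|$ are bounded and $\sup_m|B^R(m)|\to0$. As a Riemann sum,
\[
\sum_{m\geq1}B^R(m)\to\frac{\kappa e^{-2i\theta}}{A},\qquad\kappa=\int_0^\infty\mu(s)\,ds.
\]
For fixed $m$ we have $\sum_{m'<m}|B^R(m')|\to0$. By dominated convergence, a term therefore tends to $0$ if it has a factor $B^R$ on a lower row than some factor $P_u^\infty$. In the other terms the factors $B^R$ are the first $j$ factors, for some $j\geq0$, and $w$ begins with $y_2^j$. For fixed $m\geq0$,
\[
\sum_{m_1>\dots>m_j>m}B^R(m_1)\cdots B^R(m_j)\to\frac1{j!}\Big(\frac{\kappa e^{-2i\theta}}{A}\Big)^j.
\]
So these terms converge to $\frac1{j!}(\kappa e^{-2i\theta}/A)^j\,G_{\delta^jw}(\Lambda,v)$. The same argument applies to $S_w^{R,\vee}$.

To find $\kappa$, note that $S_{y_2}^R(v)=\frac12\sum_{\lambda\neq0}X_2^R(\lambda)$ does not depend on $v$. Hence $G_2(\tau)+\kappa/\im\tau$ transforms with weight $2$. The transformation law of $G_2=\frac{\pi^2}{6}E_2$ gives $\kappa=-\pi/2$.
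\end{proof}

\begin{proof}[Proof of Theorem \ref{variation}]
Uniqueness holds because the angles $\arg v$ are dense. For $w=y_{k_1}\cdots y_{k_r}$ and $R<\infty$, consider the finite sum
\[
F_w^R(\theta)=\sum_{\substack{\lambda_1\succ_\theta\dots\succ_\theta\lambda_r\succ_\theta0\\ \lambda_j\in\Lambda}}\ \prod_{j=1}^rX_{k_j}^R(\lambda_j).
\]
It is a left-continuous, periodic step function which can jump only at the angles $\arg v$. There its value is $S_w^R(v)$ and its right limit is $S_w^{R,\vee}(v)$. So $F_w^R(\theta_2)-F_w^R(\theta_1)$ is the sum of $S_w^{R,\vee}(v)-S_w^R(v)$ over $\theta_1\leq\arg v<\theta_2$.

Let $\theta_1,\theta_2$ be arguments of lattice vectors and let $R\to\infty$. The bound of Proposition \ref{jumps} is summable over $v$, so we may take the limit termwise. Put $F_w(\theta)=G_{\exp(t(\theta)\delta)w}(\Lambda,v)$ for $\theta=\arg v$. By Proposition \ref{limit},
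\[
F_w(\theta_2)-F_w(\theta_1)=\sum_{\theta_1\leq\arg v<\theta_2}(G^\vee-G)_{\exp(t(\arg v)\delta)w}(\Lambda,v),
\]
and the sum converges absolutely. This formula extends $F_w$ to a bounded, left-continuous, periodic pure jump function on $\RR$. Now set
\[
G_w(\Lambda;\theta)=\sum_{j\geq0}\frac{(-t(\theta))^j}{j!}F_{\delta^jw}(\theta).
\]
This finite sum has the required values at the angles $\arg v$. Since $t'(\theta)=\pi ie^{-2i\theta}/A$, the product rule gives \eqref{var}.
\end{proof}

\begin{ex}\label{depthone}
Let $k\geq3$. For even $k$ the function $G_k(\Lambda;\theta)$ is constant. For odd $k$ we have $G_k^\vee-G_k=-2\zeta(k)$, so it is a pure jump function with jumps $-2\zeta(k)v^{-k}$. The function $G_2(\Lambda;\theta)$ has no jumps, and it differs from $\frac{\pi}{2A}e^{-2i\theta}$ by a constant.
\end{ex}

\section{A criterion for modularity}\label{modularity}

\noindent
We first transfer the above constructions from words to $q$-series.

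\begin{lem}\label{separation}
Let $V$ be a set of non-zero vectors in a lattice whose arguments are dense. Let $\varphi_j$, $j\in\ZZ$, be bounded, left-continuous, $2\pi$-periodic functions, almost all of which are zero. If $\sum_jv^j\varphi_j(\arg v)=0$ for all $v\in V$, then all $\varphi_j$ vanish.
\end{lem}

\begin{proof}
Suppose that $j$ is maximal with $\varphi_j\neq0$, and let $\theta\in\RR$. Choose $v_n\in V$ whose arguments increase strictly to $\theta$. Then $|v_n|\to\infty$. Dividing the relation by $v_n^j$ and passing to the limit gives $\varphi_j(\theta)=0$. As $\theta$ was arbitrary, this is a contradiction.
\end{proof}

\noindent
A relation $\sum_kG_{w_k}=0$ with $w_k\in\h_k$ gives $\sum_kv^kG_{w_k}(\Lambda;\arg v)=0$ for all $\Lambda$ and $v$. So the lemma shows that $\E=\bigoplus_k\E_k$.

For $f=G_w\in\E_k$, the function $f(\Lambda;\theta)=G_w(\Lambda;\theta)$ depends only on $f$. It determines both its jumps and the integrand in \eqref{var}, the latter by left-continuity. Therefore
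\[
f^\vee=G_w^\vee\qquad\text{and}\qquad\delta f=G_{\delta w}
\]
depend only on $f$. By Lemma \ref{lower} we can write
\begin{equation}\label{fb}
f^\vee-f=\sum_{b=1}^kf_b,\qquad f_b\in\E_{k-b}.
\end{equation}
The jump of $f(\Lambda;\cdot)$ at $\theta=\arg v$, for primitive $v\in\Lambda$, is then
\begin{equation}\label{jumpformula}
\sum_{b=1}^kv^{-b}f_b(\Lambda;\theta).
\end{equation}

\begin{thm}\label{criterion}
Let $f\in\E_k$.
\begin{itemize}
\item[(i)] We have $f\in\M_k$ if and only if $\delta f=0$ and $f^\vee=f$.
\item[(ii)] We have $f\in\QM_k$ if and only if $(\delta^jf)^\vee=\delta^jf$ for all $j\geq0$.
\end{itemize}
\end{thm}

\begin{proof}
(i) If $\gamma\in\Sl$ has lower row $(c,d)$, then
\[
f\big(\ZZ\tau+\ZZ;\arg(c\tau+d)\big)=(c\tau+d)^{-k}f(\gamma\tau).
\]
Since $f$ is a power series in $q$, it is modular exactly when all functions $f(\Lambda;\cdot)$ are constant. By \eqref{var}, this is equivalent to $f^\vee=f$ and $\delta f=0$.

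(ii) Let $\mathcal{U}_k\subset\E_k$ be the space defined by the stated conditions. We have $(fg)(\Lambda;\theta)=f(\Lambda;\theta)g(\Lambda;\theta)$ for all homogeneous $f,g\in\E$. A quasimodular form $f$ is a polynomial in $G_2,G_4,G_6$, so $f(\Lambda;\cdot)$ is smooth by Example \ref{depthone}. By \eqref{var} the same holds for all $\delta^jf$. Thus $\QM_k\subset\mathcal{U}_k$. The kernel of $\delta:\mathcal{U}_k\to\mathcal{U}_{k-2}$ is $\M_k$ by (i). Hence $\dim\mathcal{U}_k\leq\sum_{j\geq0}\dim\M_{k-2j}=\dim\QM_k$.
\end{proof}

\begin{cor}\label{real}
Let $f$ be an $\RR$-linear combination of multiple Eisenstein series of weight $k$. Then $f\in\QM_k$ if and only if all $\delta^jf$, $j\geq0$, have their Fourier coefficients in $i^k\RR$. Moreover, $f\in\M_k$ if and only if $\delta f=0$ and $f$ has its Fourier coefficients in $i^k\RR$.
\end{cor}

\begin{proof}
If $f=\sum a(n)q^n$, then $f^\vee=(-1)^k\sum\overline{a(n)}q^n$ by \eqref{conj}. The same holds for each $\delta^jf$. Now apply Theorem \ref{criterion}.
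\end{proof}

\section{Hecke operators}\label{hecke}

\noindent
We need two elementary observations.

\begin{lem}\label{dense}
Let $\Lambda_0\subset\Lambda$ be a sublattice with cyclic quotient of order $N\geq2$. The primitive vectors $v\in\Lambda$ with $\ZZ v+N\Lambda=\Lambda_0$ have dense arguments.
\end{lem}

\begin{proof}
Choose a basis $e_1,e_2$ of $\Lambda$ with $\Lambda_0=\ZZ e_1+N\ZZ e_2$. Take the vectors $me_1\pm N^je_2$ with $j\geq1$ and $\gcd(m,N)=1$.
\end{proof}

\begin{lem}\label{rigid}
Let $N\geq2$ and $l\geq1$. A power series $\varphi$ in $q$ with $\varphi(N\tau)=N^{-l}\varphi(\tau/N)$ is zero.
\end{lem}

\begin{proof}
Compare the terms of lowest order.
\end{proof}

\noindent
Let $p$ be a prime and $\Lambda=v(\ZZ\tau+\ZZ)$. Among the $p+1$ sublattices of index $p$, only
\[
\Lambda_v=\ZZ v+p\Lambda=v(\ZZ p\tau+\ZZ)
\]
contains $v$. The others are $pv\big(\ZZ\frac{\tau+b}{p}+\ZZ\big)$ for $0\leq b<p$, and $pv$ is primitive in them. So for $f\in\E_k$ we have
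\begin{equation}\label{heckelattice}
p^{k-1}\sum_{[\Lambda:\Lambda']=p}f(\Lambda';\arg v)=v^{-k}(T_pf)(\tau).
\end{equation}

\begin{prop}\label{key}
Let $f\in\E_k$ and assume that $T_pf\in\E$. Then $f^\vee-f$ is constant, and $T_p\,\delta f\in\E$, where $T_p$ now acts in weight $k-2$.
\end{prop}

\begin{proof}
Put $g=T_pf$. Split $g$ into its homogeneous components and apply Lemma \ref{separation} to \eqref{heckelattice}. This shows that $g\in\E_k$ and that
\begin{equation}\label{allangles}
\sum_{[\Lambda:\Lambda']=p}f(\Lambda';\theta)=p^{1-k}g(\Lambda;\theta)\qquad\text{for all }\Lambda\text{ and }\theta.
\end{equation}
We apply Theorem \ref{variation} to both sides. The lattices $\Lambda'$ have covolume $pA$, so the integrands satisfy
\[
p^{-1}\sum_{[\Lambda:\Lambda']=p}(\delta f)(\Lambda';\theta)=p^{1-k}(\delta g)(\Lambda;\theta).
\]
By \eqref{heckelattice}, this says that $T_p\,\delta f=p^{-1}\delta g\in\E$.

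Next we compare the jumps in \eqref{allangles} at $\theta=\arg v$, where $v$ is primitive in $\Lambda$. Define $f_b$ and $g_b$ as in \eqref{fb}. We use \eqref{jumpformula} with the vector $v$ for $\Lambda$ and $\Lambda_v$, and with the vector $pv$ for the other sublattices. This gives
\[
\sum_{b=1}^kv^{-b}\Big((1-p^{-b})f_b(\Lambda_v;\theta)+p^{-b}\sum_{[\Lambda:\Lambda']=p}f_b(\Lambda';\theta)-p^{1-k}g_b(\Lambda;\theta)\Big)=0.
\]
Fix a sublattice $\Lambda_0$ of index $p$, and let $v$ run through the primitive vectors with $\Lambda_v=\Lambda_0$. By Lemmas \ref{dense} and \ref{separation}, we get for all $b$ and $\theta$
\[
(1-p^{-b})f_b(\Lambda_0;\theta)=p^{1-k}g_b(\Lambda;\theta)-p^{-b}\sum_{[\Lambda:\Lambda']=p}f_b(\Lambda';\theta).
\]
The right-hand side does not depend on $\Lambda_0$. Take $\Lambda=\ZZ\tau+\ZZ$ and $\theta=0$, and compare the sublattices $\ZZ p\tau+\ZZ$ and $\ZZ\tau+p\ZZ$. We obtain
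\[
f_b(p\tau)=p^{-(k-b)}f_b(\tau/p).
\]
By Lemma \ref{rigid}, $f_b=0$ for $b<k$. Thus $f^\vee-f=f_k\in\E_0$ is constant.
\end{proof}

\begin{thm}\label{main}
For every prime $p$ and every $k\geq0$, we have
\[
\{f\in\E_k\mid T_pf\in\E\}=\W_k.
\]
\end{thm}

\begin{proof}
Denote the left-hand side by $\V_k$. The cases $k=0,1$ are trivial, so let $k\geq2$.

We have $\W_k\subset\E_k$. For odd $k$ this uses the inclusion $D\E_l\subset\E_{l+2}$ from \cite[Theorem D]{bkm}. On Fourier expansions one checks that $T_pG_l=(1+p^{l-1})G_l$ for all $l\geq2$, and that $T_pD=pDT_p$, where $D$ raises the weight by $2$. For even $k$, the space $\QM_k$ is spanned by $D^{k/2-1}G_2$ and the spaces $D^j\M_{k-2j}$ (\cite{kz}). So $\W_k$ is stable under $T_p$ for all $k$, and $\W_k\subset\V_k$. For odd $k$ the series $D^jG_{k-2j}$ have the distinct eigenvalues $p^j+p^{k-1-j}$, so they are linearly independent. It follows that
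\begin{equation}\label{dims}
\dim\W_k-\dim\W_{k-2}=\begin{cases}\dim\M_k,&k\text{ even},\\ 1,&k\text{ odd}.\end{cases}
\end{equation}

By Proposition \ref{key}, the operator $\delta$ maps $\V_k$ to $\V_{k-2}$. Let $f$ be in the kernel of this map, and let $c$ be the constant $f^\vee-f$.

Suppose that $k$ is even. Formula \eqref{var} for a full rotation says that $\sum_vc\,v^{-k}$, summed over the primitive vectors of any lattice, converges absolutely to $0$. For $k=2$, absolute convergence forces $c=0$. For $k\geq4$ we get $c=0$ because the Eisenstein series $\sum_vv^{-k}$ is not identically zero. So $f\in\M_k$ by Theorem \ref{criterion} (i).

Suppose that $k$ is odd. By Example \ref{depthone} and Theorem \ref{criterion} (i), the series $f+\frac{c}{2\zeta(k)}G_k$ lies in $\M_k=0$. So $f\in\CC G_k$.

In both cases $\dim\V_k-\dim\V_{k-2}$ is at most the right-hand side of \eqref{dims}. Induction on $k$ gives $\dim\V_k\leq\dim\W_k$.
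\end{proof}

\begin{cor}
The space $\E_k$ is stable under $T_p$ if and only if $k\leq4$.
\end{cor}

\begin{proof}
For $k\leq4$ we have $\E_k=\W_k$, since $2G_{2,2}=G_2^2-G_4$. For $k\geq5$ take $f=G_3G_{k-3}$. Passing to right limits in $\theta$ gives $f^\vee=G_3^\vee G_{k-3}^\vee$. By Example \ref{depthone}, the component of $f^\vee-f$ in $\E_{k-3}$ is a non-zero multiple of $G_{k-3}$. So $T_pf\notin\E$ by Proposition \ref{key}.
\end{proof}

\section{Further consequences}\label{further}

\noindent
In the next statement no recursion at prime powers is assumed.

\begin{cor}\label{mult}
Let $k\geq2$ and $f=\sum_{n\geq0}a(n)q^n\in\E_k$. Suppose that $a(pn)=a(p)a(n)$ for some prime $p$ and all $n\geq1$ prime to $p$. Then $T_pf=a(p)f$ and $f\in\W_k$. In particular, if $n\mapsto a(n)$ is multiplicative, then $f$ lies in $\W_k$ and is an eigenform for all $T_p$.
\end{cor}

\begin{proof}
By assumption, $\varphi=T_pf-a(p)f$ is a power series in $q^p$. The function
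\[
\varphi(\Lambda;\theta)=p^{k-1}\sum_{[\Lambda:\Lambda']=p}f(\Lambda';\theta)-a(p)f(\Lambda;\theta)
\]
is left-continuous in $\theta$. By \eqref{heckelattice}, its value for $\Lambda=v(\ZZ\tau+\ZZ)$ and $\theta=\arg v$ is $v^{-k}\varphi(\tau)$. Since $\varphi$ has period $1/p$, the value $\varphi(\Lambda';\arg v)$ is the same for all sublattices $\Lambda'\neq\Lambda_v$ of index $p$.

Let $\Lambda_1,\Lambda_2\subset\Lambda$ be two sublattices of index $p$. There is a third one, and we let $v$ run through the primitive vectors of $\Lambda$ which lie in it. By Lemma \ref{dense} and left-continuity, $\varphi(\Lambda_1;\theta)=\varphi(\Lambda_2;\theta)$ for all $\theta$. In particular $\varphi(p\tau)=p^{-k}\varphi(\tau/p)$, so $\varphi=0$ by Lemma \ref{rigid}. Now Theorem \ref{main} gives $f\in\W_k$.
\end{proof}

\begin{prop}
Let $N\geq2$. If both $f(\tau)$ and $f(N\tau)$ lie in $\E$, then $f$ is constant.
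\end{prop}

\begin{proof}
Put $g(\tau)=f(N\tau)$, and let $f^{(k)},g^{(k)}\in\E_k$ be the homogeneous components of $f$ and $g$. For each primitive $v\in\Lambda$ we have
\[
\sum_kv^k\big(f^{(k)}(\ZZ v+N\Lambda;\arg v)-g^{(k)}(\Lambda;\arg v)\big)=0.
\]
By Lemmas \ref{dense} and \ref{separation}, we get $f^{(k)}(\Lambda_0;\theta)=g^{(k)}(\Lambda;\theta)$ for every sublattice $\Lambda_0$ with cyclic quotient of order $N$. Hence $f^{(k)}(N\tau)=N^{-k}f^{(k)}(\tau/N)$, and Lemma \ref{rigid} gives $f^{(k)}=0$ for $k\geq1$.
\end{proof}

\medskip
\paragraph{\textbf{Outlook.}}
The proof of Lemma \ref{lower} shows that $\E$ is spanned by the series $g_w$. By \cite{bk}, it is therefore the complexification of Okounkov's space of multiple $q$-zeta values (\cite{ok}). Our results do not cover the larger space of multiple $q$-zeta values in which entries equal to $1$ are allowed. There one expects jumps of size $1/|v|$, which are not summable, so Theorem \ref{variation} would have to be replaced by a weaker statement.

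\end{document}
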